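\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\norm}[2]{\| #1 \|_{#2}}
\newcommand{\M}{\mathcal{M}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{A short proof of the linear bound for the dyadic paraproduct on $L_2(w)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beznosova showed that the norm of the dyadic paraproduct on $L_2(w)$ grows at most linearly with the $A_2^d$ characteristic of $w$. We give a proof that consists of one elementary inequality between a dyadic interval and its two halves, a telescoping sum, and Doob's maximal inequality. It uses no stopping intervals, sparse families, weak type estimates, weighted Haar functions or embedding theorems. The $L_p(w)$ bounds follow without extrapolation.
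\end{abstract}

\section{Introduction}

We write $D$ for the family of intervals $[k2^{-j},(k+1)2^{-j})$, $k,j\in\mathbb{Z}$, and $D(J)$ for those contained in $J$. The left and right halves of $I\in D$ are $I^+$ and $I^-$. For a real locally integrable function $f$ put
$$
m_If:=\frac1{|I|}\int_I f,\qquad f_I:=\langle f,h_I\rangle,\qquad\text{where}\quad h_I:=\frac{\chi_{I^+}-\chi_{I^-}}{\sqrt{|I|}}
$$
and $\langle\cdot,\cdot\rangle$ is the unweighted pairing. Our subject is the dyadic paraproduct
$$
\pi_bf:=\sum_{I\in D}m_If\;b_I\,h_I ,
$$
whose symbol $b$ belongs to $BMO^d$, that is,
$$
\norm{b}{BMO^d}^2:=\sup_{J\in D}\frac1{|J|}\int_J|b-m_Jb|^2=\sup_{J\in D}\frac1{|J|}\sum_{I\in D(J)}b_I^2<\infty .
$$
A weight is a locally integrable function that is positive almost everywhere. For $1<p<\infty$, the class $A_p^d$ consists of the weights $w$ with
$$
\norm{w}{A_p^d}:=\sup_{I\in D}\;m_Iw\,\bigl(m_Iw^{-\frac1{p-1}}\bigr)^{p-1}<\infty .
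$$

Paraproducts go back to Bony \cite{Bony}, and the $T(1)$ theorem \cite{DJ} makes them basic components of singular integrals. The sharp dependence of weighted norms on $\norm{w}{A_p^d}$, or on its non-dyadic analogue, was found by Buckley \cite{Buckley} for the maximal function, by Wittwer \cite{Wittwer} for the martingale transform, by Petermichl \cite{Petermichl} for the Hilbert transform, and by Hyt\"onen \cite{Hytonen} for all Calder\'on--Zygmund operators.

For $\pi_b$ the linear bound on $L_2(w)$ is due to Beznosova \cite{Bez}. Her proof combines weighted Haar functions, three Bellman functions, an inequality of Wittwer and two embedding theorems. Moraes and Pereyra \cite{MP}, following Nazarov and Volberg \cite{NV}, removed the bilinear embedding theorem. They still need weighted Haar functions, two of the Bellman function lemmas and a weighted Carleson lemma. Cruz-Uribe, Martell and P\'erez \cite{CMP} gave a different proof, based on Lerner's local mean oscillation formula.

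The simplest earlier proofs that we know use sparse domination. Lacey \cite{Lacey} derives it from a weak type estimate for maximal truncations, and Culiuc, Di~Plinio and Ou \cite{CDO} derive its bilinear version from the Calder\'on--Zygmund decomposition. A particularly compact form of the argument for $\langle\pi_bf,g\rangle$ appears in \cite[Lemma 4.1]{Chung}. There one selects stopping intervals for $f$ and $g$, iterates the selection, checks that the resulting family is sparse, and estimates each block by applying Parseval's identity to a stopped martingale. The argument of \cite{CMP} then passes from the sparse sum to two weighted maximal functions, and Doob's inequality finishes the proof.

We keep only this last step with the maximal functions. Everything before it is replaced by one inequality, (\ref{convexity}) below, which bounds each term of $\langle \pi_bf,g\rangle$ by the increment of an explicit quantity. That inequality does not involve the weight. Even the unweighted boundedness of $\pi_b$ is not needed.

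Several ingredients are borrowed. The function $\sqrt[4]{uv}$ is one of Beznosova's Bellman functions; see also \cite{NV}. In those papers it is evaluated at the averages of $w$ and $w^{-1}$. The point here is to evaluate it at the averages of $f$ and $g$, and to restore the homogeneity with a running maximum. The use of a running maximum as an extra variable comes from Burkholder's method \cite{Burkholder}, and it does the work of the Carleson lemma in \cite{NV, MP}. The final step is the argument of \cite{CMP}, written for a bilinear maximal function as in \cite[Section 3.4]{Lerner}. The two theorems below, and Proposition \ref{prop}, are known apart from the values of the constants. Our contribution is the proof in Section \ref{sec:bellman}.

\begin{theorem}[Main result]\label{main}
Let $w\in A_2^d$ and $b\in BMO^d$. For all $f\in L_2(w)$ and $g\in L_2(w^{-1})$,
\begin{equation}\label{mainineq}
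|\langle\pi_bf,g\rangle|\;\le\;\sum_{I\in D}|m_If\;b_I\,g_I|\;\le\;32\,\norm{w}{A_2^d}\,\norm{b}{BMO^d}\,\norm{f}{L_2(w)}\,\norm{g}{L_2(w^{-1})}.
\end{equation}
\end{theorem}

The second inequality is the one to prove. It shows that the series defining $\pi_bf$ converges weakly in $L_2(w)$, in any order, and the first inequality follows.

In \cite{Bez} the bounds for other exponents are deduced from the sharp extrapolation theorem of \cite{DGPP}. We obtain them directly, as Moen \cite{Moen} did for sparse operators.

\begin{theorem}\label{Lp}
Let $1<p<\infty$, $p'=\frac p{p-1}$, $w\in A_p^d$ and $b\in BMO^d$. Then
$$
\norm{\pi_b}{L_p(w)\to L_p(w)}\;\le\;32\,pp'\,\norm{w}{A_p^d}^{\max\{1,\frac1{p-1}\}}\,\norm{b}{BMO^d}.
$$
\end{theorem}

The plan is as follows.

Section \ref{sec:main}: reduction of Theorem \ref{main} to one unweighted proposition.

Section \ref{sec:bellman}: proof of that proposition, which completes the proof of Theorem \ref{main}.

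Section \ref{sec:Lp}: proof of Theorem \ref{Lp}.

\section{Proof of the main result}\label{sec:main}

We quote a single classical result. For a weight $v$ let
$$
m_I^vF:=\frac{m_I(Fv)}{m_Iv},\qquad M_vF(x):=\sup_{I\in D,\;I\ni x}m_I^v|F| .
$$
Doob's inequality (see \cite{Doob}, or \cite{LN} for this dyadic form) states that for every weight $v$ and every $1<p<\infty$,
\begin{equation}\label{doob}
\norm{M_vF}{L_p(v)}\le p'\,\norm{F}{L_p(v)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $f$ by $|f|$ and split $g$ into its positive and negative parts. It is then enough to prove the second inequality in (\ref{mainineq}) for $f,g\ge0$, with $16$ in place of $32$. Define
$$
\M(f,g)(x):=\sup_{I\in D,\;I\ni x}m_If\;m_Ig .
$$
The following estimate is proved in Section \ref{sec:bellman}.

\begin{proposition}\label{prop}
If $b\in BMO^d$ and $f,g\ge0$ are locally integrable, then
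$$
\sum_{I\in D}m_If\;|b_I\,g_I|\;\le\;4\,\norm{b}{BMO^d}\int_{\mathbb R}\M(f,g).
$$
\end{proposition}

Let $\sigma:=w^{-1}$. For $x\in I$,
$$
m_If\;m_Ig=m_I\sigma\;m_Iw\;m_I^\sigma(f/\sigma)\;m_I^w(g/w)\le\norm{w}{A_2^d}\,M_\sigma(f/\sigma)(x)\,M_w(g/w)(x).
$$
Since $\sigma^{1/2}w^{1/2}=1$, the Cauchy--Schwarz inequality and (\ref{doob}) give
\begin{align*}
\int_{\mathbb R}\M(f,g)&\le\norm{w}{A_2^d}\,\norm{M_\sigma(f/\sigma)}{L_2(\sigma)}\,\norm{M_w(g/w)}{L_2(w)}\\
&\le4\,\norm{w}{A_2^d}\,\norm{f}{L_2(w)}\,\norm{g}{L_2(w^{-1})}.
\end{align*}
Together with Proposition \ref{prop}, this proves the theorem.
\end{proof}

\section{Bellman function proof of Proposition \ref{prop}}\label{sec:bellman}

We may assume that $\norm{b}{BMO^d}=1$ and that $\M(f,g)$ is integrable.

\begin{lemma}\label{lem1}
Proposition \ref{prop} holds if there are numbers $B_I$, $I\in D$, such that
\begin{equation}\label{range}
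0\le B_I\le2\,\M(f,g)\quad\text{on }I
\end{equation}
and
\begin{equation}\label{convexity}
|I^+|B_{I^+}+|I^-|B_{I^-}-|I|B_I\;\ge\;\tfrac12\,m_If\;|b_I\,g_I| .
\end{equation}
\end{lemma}

\begin{proof}
Add (\ref{convexity}) over all dyadic $I\subseteq[-2^n,2^n)$ with $|I|>2^{-n}$. The left side telescopes. Its only surviving positive terms are $|K|B_K$ with $|K|=2^{-n}$, and by (\ref{range}) their sum is at most $2\int\M(f,g)$. Let $n\to\infty$.
\end{proof}

To construct such numbers, put
$$
r_I:=\sqrt[4]{m_If\;m_Ig},\qquad R_I:=\sup_{K\in D,\;K\supseteq I}r_K,\qquad l_I:=\frac1{|I|}\sum_{K\in D(I)}b_K^2 .
$$

\begin{lemma}\label{lem2}
Conditions (\ref{range}) and (\ref{convexity}) are satisfied by
$$
B_I:=R_I^4\,(1-l_I)+R_I^3\,(R_I-r_I).
$$
\end{lemma}

\begin{proof}
We have $0\le l_I\le1$ and $0\le r_I\le R_I$, and $R_I^4\le\M(f,g)$ on $I$. So $R_I$ is finite and (\ref{range}) holds.

Fix $I$. As $f,g\ge0$, there are $s,t\in[-1,1]$ with
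$$
m_{I^\pm}f=(1\pm s)\,m_If,\qquad m_{I^\pm}g=(1\pm t)\,m_Ig,\qquad\text{and then}\quad g_I=\sqrt{|I|}\;t\,m_Ig .
$$
Squaring shows that $\sqrt{1+t}+\sqrt{1-t}\le2-t^2/4$, because $2+2\sqrt{1-t^2}\le4-t^2$. The same holds for $s$. Since $\sqrt[4]{xy}\le\frac12(\sqrt x+\sqrt y)$, we get
\begin{equation}\label{twopoint}
\frac{r_{I^+}+r_{I^-}}2\;\le\;\frac{r_I}4\sum_\pm\bigl(\sqrt{1\pm s}+\sqrt{1\pm t}\,\bigr)\;\le\;r_I-r_I\,\frac{s^2+t^2}{16}.
\end{equation}

Next, $R_{I^\pm}\ge R_I$, while $1-l_{I^\pm}$ and $R_{I^\pm}-r_{I^\pm}$ are nonnegative. Hence
$$
B_{I^\pm}\;\ge\;R_I^4\,(1-l_{I^\pm})+R_I^3\,(R_I-r_{I^\pm}).
$$
Average these two inequalities, using (\ref{twopoint}) and the identity $\frac12(l_{I^+}+l_{I^-})=l_I-b_I^2/|I|$. After multiplication by $|I|$ the result is
$$
|I^+|B_{I^+}+|I^-|B_{I^-}-|I|B_I\;\ge\;R_I^4\,b_I^2+R_I^3\,r_I\,\frac{|I|\,t^2}{16}\;\ge\;\tfrac12\,r_I^4\,|b_I|\,\sqrt{|I|}\,|t| ,
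$$
where the last step uses $R_I\ge r_I$ and $x^2+y^2/16\ge xy/2$. The right side equals $\frac12\,m_If\,|b_I\,g_I|$, so (\ref{convexity}) holds.
\end{proof}

Proposition \ref{prop} and Theorem \ref{main} are now proved.

\begin{remark}
If we keep the term $s^2$ in (\ref{twopoint}), the second summand of $B_I$ alone has increment at least $r_I^4|I|(s^2+t^2)/16\ge\frac18|f_Ig_I|$. Thus $\sum_{I}|f_Ig_I|\le8\int\M(f,g)$ for $f,g\ge0$, and the same argument also gives Wittwer's linear bound for the martingale transform \cite{Wittwer}.
\end{remark}

\section{Proof of Theorem \ref{Lp}}\label{sec:Lp}

Now let $\sigma:=w^{-1/(p-1)}$, so that $L_{p'}(\sigma)$ is the dual of $L_p(w)$. By Proposition \ref{prop} and the reduction to nonnegative functions in Section \ref{sec:main}, it suffices to show that for $f,g\ge0$,
\begin{equation}\label{Mp}
\int_{\mathbb R}\M(f,g)\le4\,pp'\,\norm{w}{A_p^d}^{\max\{1,\frac1{p-1}\}}\,\norm{f}{L_p(w)}\,\norm{g}{L_{p'}(\sigma)}.
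\end{equation}
Since $\norm{\sigma}{A_{p'}^d}=\norm{w}{A_p^d}^{1/(p-1)}$, this inequality is unchanged when $(f,w,p)$ and $(g,\sigma,p')$ are exchanged. So we may assume that $p\ge2$.

Put $G:=M_\sigma(f/\sigma)\,M_w(g/w)$ and $H:=\sigma^{1-p/2}\,G^{1/2}$. The function $x^{1-p/2}$ is convex on $(0,\infty)$, so Jensen's inequality gives $(m_I\sigma)^{1-p/2}\le m_I(\sigma^{1-p/2})$. Therefore
$$
m_If\;m_Ig\;\le\;m_I\sigma\;m_Iw\;\inf_IG\;\le\;\norm{w}{A_p^d}\,(m_I\sigma)^{2-p}\inf_IG\;\le\;\norm{w}{A_p^d}\,(m_IH)^2 .
$$
By (\ref{doob}) with $v=1$ and exponent $2$, it follows that $\int\M(f,g)\le4\,\norm{w}{A_p^d}\int H^2$. Finally, $\sigma^{2-p}=\sigma^{1/p}w^{1/p'}$, so H\"older's inequality and (\ref{doob}) yield
$$
\int_{\mathbb R}H^2\le\norm{M_\sigma(f/\sigma)}{L_p(\sigma)}\,\norm{M_w(g/w)}{L_{p'}(w)}\le pp'\,\norm{f}{L_p(w)}\,\norm{g}{L_{p'}(\sigma)}.
$$
This proves (\ref{Mp}). \qed

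\end{document}
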